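\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\con}{{\boldsymbol{\omega}}}
\newcommand{\gt}{\vartriangleright}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\oT}{\overline{T}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Gaussian Surfaces and their Reconstruction from Holonomy}
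\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a fractional Brownian sheet in $\R^d$ with Hurst parameter $h>\frac14$ and $d>2/h$ is almost surely determined, together with its parametrization, by its surface signature. No parameter coordinates are appended. This is a two-parameter counterpart of the theorem of Le Jan and Qian, and it covers the Brownian sheet for $d\ge5$. It rests on a rigidity property: for $d>2/h$, the range of the sheet, as a set, determines the sheet up to exchanging the two parameters. To define the signature below the Young regime, we construct the holonomy of every smooth fake-flat 2-connection along two classes of Gaussian surfaces, and we find where the construction breaks down. For L\'evy's fractional Brownian field the sharp threshold is $h=\frac13$, in contrast to $\frac14$ for paths. For anisotropic fields it is $1/h_1+1/h_2=6$, so the stochastic heat equation is critical.
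\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

This article answers two questions about the surface development of a Gaussian surface
\[
X:Q=[0,1]^2\to\R^d:
\]
when it exists, and whether the surface can be recovered from it. Lee and Oberhauser \cite{LO} used surface development to build a characteristic function for random surfaces. Their construction needs Young regularity, which excludes the Brownian sheet. Their separation theorem applies to the augmented surface $\overline X_{s,t}=(s,t,X_{s,t})$. For $X$ itself, outside the piecewise linear case, they obtain characteristicness only after identifying all surfaces which have the same development. It was not known how much of a Gaussian surface survives this identification.

\subsection*{From Paths to Surfaces.}
Both questions are settled for Gaussian paths. Fractional Brownian motion has a canonical development exactly when $h>\frac14$ \cite{CQ,FV}. The signature of a Brownian path in dimension at least two determines the path, including its speed \cite{LQ}. We study the two standard ways of passing to two parameters. All surfaces below are centered, and in these two models the components are independent and identically distributed.

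\begin{description}
\item[Sheets] The \emph{fractional Brownian sheet} with parameters $h_1,h_2\in(0,1)$ has covariance $R_{h_1}(s,s')R_{h_2}(t,t')$, where $R_h$ is the covariance of fractional Brownian motion. If $h_1=h_2=h$, we speak of the sheet with parameter $h$. The Brownian sheet has $h=\frac12$.
\item[Fields] A \emph{self-similar field} with parameters $h_1,h_2\in(0,1)$ satisfies $X_0=0$ and
\[
\E|X^i_u-X^i_v|^2=\int_{\R^2}|e^{\mathrm i\xi\cdot(u-v)}-1|^2f(\xi)\,d\xi .
\]
Here $f$ is smooth, even and positive away from the origin, and
\[
f(\lambda^{1/h_1}\xi_1,\lambda^{1/h_2}\xi_2)=\lambda^{-2-1/h_1-1/h_2}f(\xi)\quad\text{for }\lambda>0.
\]
The choice $f=|\xi|^{-2-2h}$ gives \emph{L\'evy's fractional Brownian field}. The choice $f=(\xi_1^2+\xi_2^4)^{-1}$ gives, up to constants, the pinned stationary solution of the stochastic heat equation \cite{MT}, with parameters $(\frac14,\frac12)$.
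\end{description}

The reconstruction methods for paths do not carry over. A path signature records the order in which regions of space are visited. Beyond its boundary, a surface signature records only the integrals of $2$-forms, and these carry no order. Moreover, the surface may intersect itself: the Brownian sheet has double points whenever $d<8$ \cite{DKNWX}.

\subsection*{Contribution.}
Our main result is that the sheet can nevertheless be recovered. We write $X^\top_{s,t}=X_{t,s}$.

\begin{theorem}\label{thm:A}
Consider the fractional Brownian sheet in $\R^d$ with parameter $h$, where $d>2/h$. There is a Borel set $\Omega\subset C(Q,\R^d)$ of full measure such that the following hold for all $X,Y\in\Omega$.
\begin{enumerate}
\item \textbf{(Range.)} If $X(Q)=Y(Q)$, then $Y=X$ or $Y=X^\top$.
\item \textbf{(Signature.)} Let $h>\frac14$. If $X$ and $Y$ have the same surface signature, or the same matrix surface developments, then $Y=X$.
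\end{enumerate}
\end{theorem}

Consequently, the characteristic function of \cite{LO}, \emph{without} augmentation, separates all laws which are absolutely continuous with respect to such a sheet (Corollary \ref{cor:char}). Our second result gives a meaning to the developments in Theorem \ref{thm:A} and identifies the limits of the theory.

\begin{theorem}\label{thm:B}
Let $d\ge3$. The surface holonomies of the mollifications of $X$ converge in probability, for every smooth fake-flat $2$-connection with values in any crossed module of Lie groups,
\begin{enumerate}
\item for L\'evy's fractional Brownian field, if and only if $h>\frac13$;
\item for a self-similar field with $h_1,h_2\le\frac12$, if and only if $1/h_1+1/h_2<6$;
\item for a fractional Brownian sheet, if and only if $h_1,h_2>\frac14$.
\end{enumerate}
The limit is also obtained by bilinear interpolation, and it respects horizontal and vertical composition. Outside these ranges a cubic term diverges, and neither counterterms of lower degree nor functions of the boundary can compensate for it.
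\end{theorem}

For $\frac14<h\le\frac13$, L\'evy's field thus has a canonical holonomy along every line segment, but none along a square.

We note what remains open. Part (1) of Theorem \ref{thm:A} is false for $d<2/h$ (Remark \ref{rem:range}). Part (2) is false for $d\le2$ (Remark \ref{rem:plane}), so it is optimal when $h>\frac23$. We do not decide part (2) for $3\le d\le2/h$, which includes the Brownian sheet in $\R^3$ and $\R^4$.

\subsection*{Outline.}
Section \ref{sec:paths} collects two facts about Gaussian paths. Section \ref{sec:hol} expresses surface holonomy through the boundary path and a current. Section \ref{sec:exist} constructs this current for Gaussian surfaces, and Section \ref{sec:sharp} shows that the thresholds are sharp. Section \ref{sec:range}, which does not use Sections \ref{sec:hol}--\ref{sec:sharp}, recovers a sheet from its range. The idea is that a small piece of a sheet is nearly the sum of two curves, and that this additive structure singles out the coordinate lines inside the range. Section \ref{sec:char} recovers the range from the signature. Routine covariance estimates are in Appendix \ref{app}.

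\subsection*{Related Work.}
Uniqueness of the path signature is proved in \cite{HL,BGLY}, and for random paths in \cite{LQ,BG}. The surface signature is due to Kapranov \cite{Kap}. Lee \cite{Lee} and Chevyrev, Diehl, Ebrahimi-Fard and Tapia \cite{CDET} extend it to rough surfaces once its first levels are given. They construct these levels in the Young regime, and \cite{Lee} also does so for H\"older exponents above Z\"ust's threshold $\frac23$ \cite{Zust}. Bischoff and Lee \cite{BL} prove uniqueness for piecewise linear surfaces. The gauge transformation in Section \ref{sec:hol} is a known device, used for the universal connection in \cite{BL}; see also \cite{Gastel}.

For fractional sheets, change of variable formulas involving the relevant abelian integrals are developed by Chouk and Gubinelli \cite{CG} for parameters above $\frac13$, and by Hakiki and Tindel \cite{HT} in a mixed rough--Young regime. We borrow the Sobolev space treatment of random currents from \cite{FGGT}, and the use of Gaussian integration by parts for weighted sums of increments from the one-parameter theory, see \cite{Nourdin}. Obstructions of a different kind for paths with $h\le\frac14$ appear in \cite{CF}. Section \ref{sec:range} relies on the sectorial local nondeterminism of Khoshnevisan and Xiao \cite{KX} and Wu and Xiao \cite{WX}.

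\medskip
\textbf{Terminology.} A \emph{development} is a holonomy with respect to a translation-invariant connection. A surface is \emph{piecewise smooth} if it is continuous, and smooth on each closed cell of a rectangular grid. We write $Q^\circ$ for the open square.

\section{Gaussian Paths}\label{sec:paths}

We first fix notation for covariance bounds. A \emph{face} of a metric space $(M,D)$ is either a point or an ordered pair of points, called an \emph{edge}. For a function $x$ on $M$ and an edge $e=(u,v)$, put $x_e=x_v-x_u$ and $D(e)=D(u,v)$. Define a symmetric function of two faces by
\[
k_D(e,e')=\begin{cases}
1&\text{if $e,e'$ are points},\\
D(e)&\text{if $e$ is an edge and $e'$ is a point},\\
D(e)D(e')/\diam_D(e\cup e')&\text{if $e,e'$ are edges},
\end{cases}
\]
where $0/0=0$. For $M=[0,1]$ and $D(s,s')=|s-s'|^{2\nu}$, we write $k_\nu$.

\begin{proposition}[\cite{CQ,FV}]\label{prop:FV}
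Let $\nu\in(\frac14,\frac12)$. Let $x$ be a continuous centered Gaussian path in $\R^d$ with independent components and $|\E x^i_ex^i_{e'}|\le Kk_\nu(e,e')$. There are $p<4$ and $C,c>0$, depending only on $\nu,K,d$, such that the lift of the piecewise linear interpolation of mesh $2^{-m}$ converges to a geometric $p$-rough path. The $p$-variation distance to the limit is at most $C2^{-cm}$ in $L^2$.
\end{proposition}
\begin{proof}
Choose $\varrho\in(\frac1{2\nu},2)$ and put $\lambda=2\nu\varrho-1\in(0,1)$. For intervals $I,J$ with $L=\diam(I\cup J)$,
\[
|\E x^i_Ix^i_J|^\varrho\ls(|I||J|/L)^{1+\lambda}\le|I||J|L^{\lambda-1}\le\int_I\int_J|s-s'|^{\lambda-1}\,ds\,ds'.
\]
So the $\varrho$-variation of the covariance is dominated by a fixed two-dimensional control, with $\varrho<2$. This is the hypothesis of \cite[Theorem 15.42]{FV}, which gives the claim.
\end{proof}

The second fact is that fractional Brownian motion determines its own parametrization.

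\begin{lemma}\label{lem:clock}
For each $h\in(0,1)$ there is a set of paths, of full measure for real fractional Brownian motion on $[0,1]$, with the following property. If $x$ and $x\circ\chi$ both belong to it, where $\chi$ is an increasing homeomorphism of $[0,1]$, then $\chi$ is the identity.
\end{lemma}
\begin{proof}
Let $N_\eps(x;I)$ be the largest number of nonoverlapping subintervals of $I$ over which $x$ has an increment of modulus greater than $\eps$. This is invariant under reparametrization. It is superadditive in $I$, while $N_\eps+1$ is subadditive. For fractional Brownian motion $B$ we have $0<\E N_1(B;[0,1])<\infty$, as the count is bounded by a power of a H\"older norm. The increments of $B$ are stationary and ergodic, so Kingman's theorem gives $N_1(B;[0,n])/n\to c\in(0,\infty)$. By scaling, $\eps^{1/h}N_\eps(B;[0,s])\to cs$ in probability. Along a deterministic sequence of $\eps$, this holds almost surely for all rational $s$, and then for all $s$ by monotonicity. If it holds for both $x$ and $x\circ\chi$, then $c\chi(s)=cs$.
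\end{proof}

\section{Surface Holonomy and Currents}\label{sec:hol}

Let $(\delta:G_1\to G_0,\gt)$ be a crossed module of finite-dimensional Lie groups. A \emph{$2$-connection} $\con=(\alpha,\gamma)$ on $\R^d$ consists of a smooth $\fg_0$-valued $1$-form and a smooth $\fg_1$-valued $2$-form satisfying the fake-flatness condition $\delta\gamma=d\alpha+\frac12[\alpha,\alpha]$. We do not assume translation invariance. Path holonomy $F^\alpha$ solves $F^{-1}dF=\alpha(dx)$. Following \cite{MP,LO}, the \emph{surface holonomy} of a piecewise smooth surface is $H^\con(X)=H_1$, where $H_0$ is the identity and
\begin{equation}\label{eq:hol}
H_t^{-1}\partial_tH_t=\int_0^1F^\alpha(x^{s,t})\gt\gamma_{X_{s,t}}(\partial_sX,\partial_tX)\,ds .
\end{equation}
Here $x^{s,t}$ is the image under $X$ of the broken line from $(0,0)$ through $(0,t)$ to $(s,t)$. The \emph{surface signature} is the family of holonomies of the nilpotent truncations of the universal translation-invariant $2$-connection \cite{Kap,Lee,CDET}.

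The \emph{current} of $X$ is the functional $T^X(\psi)=\int_QX^*\psi$ on smooth $2$-forms. We write $\partial X$ for the counterclockwise boundary loop based at $X_0=X_{0,0}$.

\begin{lemma}\label{lem:abel}
For every $2$-connection there are a smooth map $g:\R^d\to G_0$, a smooth $\fg_1$-valued $1$-form $\theta$, and a smooth $2$-form $\beta$ with values in $\ker\delta\subset\fg_1$, such that every piecewise smooth $X$ satisfies
\begin{equation}\label{eq:abel}
H^\con(X)=g(X_0)^{-1}\gt\big(F^\theta(\partial X)\exp T^X(\beta)\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $g(x)$ be the holonomy of $\alpha$ along the segment from $0$ to $x$. Put $\alpha'=g\alpha g^{-1}-dg\,g^{-1}$ and $\gamma'=g\gt\gamma$. This is a $2$-connection. Along a path from $x$ to $y$ we have $F^{\alpha'}=g(x)F^\alpha g(y)^{-1}$, so $H^{\alpha',\gamma'}(X)=g(X_0)\gt H^\con(X)$.

Since $\alpha'_x(x)=0$, the contraction of the curvature $\delta\gamma'$ with the Euler vector field is the Lie derivative of $\alpha'$ along that field. Integrating along rays gives $\alpha'=\delta\theta$, where $\theta_x(v)=\int_0^1r\gamma'_{rx}(x,v)\,dr$. Let $\Theta=d\theta+\frac12[\theta,\theta]$ and $\beta=\gamma'-\Theta$, so that $\delta\beta=0$. By the second Peiffer relation, $F^{\alpha'}=\delta F^\theta$ acts as $\Ad_{F^\theta}$, and $\ker\delta$ is central. The right side of \eqref{eq:hol} for $(\alpha',\gamma')$ is therefore
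\[
\int_0^1\Ad_{F^\theta(x^{s,t})}\Theta(\partial_sX,\partial_tX)\,ds+\int_0^1\beta(\partial_sX,\partial_tX)\,ds .
\]
By the classical nonabelian Stokes theorem, the first term is the logarithmic derivative of the $\theta$-holonomy around $[0,1]\times[0,t]$. The second term is central, and \eqref{eq:abel} follows.
\end{proof}

\begin{remark}\label{rem:plane}
If $d\le2$, then $\beta$ is exact, so $H^\con(X)$ depends only on $\partial X$.
\end{remark}

Conversely, the current can be read off from developments.

\begin{lemma}\label{lem:mono}
For each multi-index $I$ and each $i<j$, the number $T^X\big((x-X_0)^I\,dx_i\wedge dx_j\big)/I!$ is an entry of a matrix surface development in the sense of \cite{LO}. It is a continuous function of a truncation of the surface signature.
\end{lemma}
\begin{proof}
Let $A\cong\R^m$ be the algebra of polynomials in $z_1,\dots,z_d$ modulo those of degree greater than $|I|$. In the crossed module $\mathfrak{gl}^{0,m,1}$ of \cite{LO}, the group $G_1$ is the additive group $A$. Let the $l$-th component of the $1$-form act on $A$ as multiplication by $z_l$, and on the one-dimensional factor as zero. Let $\gamma=1_A\,dx_i\wedge dx_j$. The multiplications commute, so this is fake-flat, and \eqref{eq:hol} gives $H=\int_Q\exp\big(z\cdot(X-X_0)\big)\,dX^i\wedge dX^j$. The connection is nilpotent, so the last claim is the universal property of the signature \cite{Lee,CDET}.
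\end{proof}

\section{Gaussian Surface Development}\label{sec:exist}

\subsection{Admissible Surfaces}
\begin{definition}\label{def:adm}
A continuous centered Gaussian surface with independent components is \emph{admissible} if, for some $K$ and $\nu_1,\nu_2\in(\frac14,\frac12)$, it is of one of the following types.
\begin{itemize}
\item \textbf{(Field type.)} We have $q:=1/\nu_1+1/\nu_2<6$, and for all faces of $Q$,
\[
|\E X^i_eX^i_{e'}|\le Kk_D(e,e'),\qquad\text{where } D(u,u')=|s-s'|^{2\nu_1}+|t-t'|^{2\nu_2}.
\]
\item \textbf{(Sheet type.)} For all faces $e_1,e_1',e_2,e_2'$ of $[0,1]$,
\[
|\E X^i_{e_1\times e_2}X^i_{e_1'\times e_2'}|\le Kk_{\nu_1}(e_1,e_1')\,k_{\nu_2}(e_2,e_2').
\]
Here $X_{e_1\times e_2}$ is a value, an increment or a rectangular increment, according to the number of edges among $e_1,e_2$.
\end{itemize}
An \emph{admissible approximation} of $X$ is a sequence of piecewise smooth admissible surfaces which converges to $X$ in probability at each point. Its terms must have the type and exponents of $X$, and a common constant $K$.
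\end{definition}

Let $X^{m,n}$ be the piecewise bilinear interpolation of $X$ on the grid $2^{-m}\Z\times2^{-n}\Z$. Put $X^{(k)}=X^{\lfloor k/\nu_1\rfloor,\lfloor k/\nu_2\rfloor}$. The \emph{mollifications} of $X$ are
\[
X^\eps_u=\int X_{(1-\eps)u+\eps z}\,\varphi(z)\,dz,\qquad0<\eps\le\tfrac12,
\]
where $\varphi\in C_c^\infty(Q^\circ)$ is a probability density. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:examples}
The surfaces in the convergent ranges of Theorem \ref{thm:B} are admissible. For every admissible $X$, both $X^{(k)}$ and $X^{\eps_k}$, with $\eps_k\to0$, are admissible approximations.
\end{lemma}

\begin{theorem}\label{thm:exist}
Let $X$ be admissible.
\begin{enumerate}
\item \textbf{(Existence.)} Almost surely, $T^{X^{(k)}}$ converges on all smooth $2$-forms to a current $T^X$ supported in $X(Q)$, and $H^\con(X^{(k)})$ converges to a limit $H^\con(X)$ for all $2$-connections simultaneously.
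\item \textbf{(Approximation.)} For every admissible approximation, $H^\con(X^k)\to H^\con(X)$ in probability. Along a subsequence, almost surely $T^{X^k}\to T^X$ on all smooth $2$-forms.
\item \textbf{(Composition.)} Almost surely, for all $\con$ and all rectangles $R,R'\subset Q$ with rational corners, we have $\delta H^\con(X|_R)=F^\alpha(\partial(X|_R))$ and
\[
H^\con(X|_{R\cup R'})=\begin{cases}
\big(F^\alpha(x)\gt H^\con(X|_{R'})\big)\,H^\con(X|_R)&\text{if the right side of $R$ is the left side of $R'$},\\
H^\con(X|_R)\,\big(F^\alpha(w)\gt H^\con(X|_{R'})\big)&\text{if the top of $R$ is the bottom of $R'$}.
\end{cases}
\]
Here $x$ and $w$ are the bottom and left sides of $X|_R$, viewed as rough paths.
\end{enumerate}
\end{theorem}

\subsection{The Refinement Estimate}
By Stokes' theorem, refining the grid changes $T(\psi)$ by a boundary term and an integral of the $3$-form $d\psi$. The latter involves three \emph{different} components of $X$. Their independence is the reason that no renormalization is needed.

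\begin{proposition}\label{prop:refine}
There are $C,c>0$, depending only on $d,K,\nu_1,\nu_2$, such that for every admissible $X$ and every $2$-form $\psi$,
\[
\|T^{X^{(k+1)}}(\psi)-T^{X^{(k)}}(\psi)\|_{L^2}\le C2^{-ck}\|\psi\|_{C^{10}_b}.
\]
\end{proposition}
\begin{proof}
Assume $\|\psi\|_{C_b^{10}}\le1$. Write $T^{m,n}=T^{X^{m,n}}(\psi)$, $\Psi=d\psi$, $\eps_1=2^{-m\nu_1}$ and $\eps_2=2^{-n\nu_2}$. Passing from $X^{(k)}$ to $X^{(k+1)}$ takes at most eight refinements in one direction. By symmetry, it suffices to bound $T^{m+1,n}-T^{m,n}$ when $\eps_1\asymp\eps_2\asymp2^{-k}$.

We use Gaussian integration by parts. For jointly Gaussian centered variables $G_j$ and a vector $Z$,
\begin{equation}\label{eq:wick}
\E\Big[F(Z)\prod_jG_j\Big]=\sum_\pi\ \prod_{\{j,j'\}\in\pi}\E[G_jG_{j'}]\ \E\Big[\prod_{j\text{ unmatched}}\big(\E[G_jZ]\cdot\nabla\big)F(Z)\Big],
\end{equation}
where $\pi$ runs over the partial matchings of the indices.

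\medskip\noindent\emph{Step 1: one refinement.}
Put $Z=(1-a)X^{m,n}+aX^{m+1,n}$, and let $Z_a,Z_s,Z_t$ denote partial derivatives. Apply Cartan's formula and Stokes' theorem on each cell. Interior sides cancel, and $Z_a=0$ for $s\in\{0,1\}$, so
\begin{equation}\label{eq:first}
\partial_a\int_QZ^*\psi=\int_Q\Psi(Z_a,Z_s,Z_t)\,ds\,dt-\Big[\int_0^1\psi(Z_a,Z_s)\,ds\Big]_{t=0}^{t=1}.
\end{equation}
Rescale each cell $c$ of the finer grid to the unit square. By Minkowski's inequality, we may fix $a$ and the position in the unit square. The bulk term then becomes a bounded number of sums
\begin{equation}\label{eq:bulk}
\sum_cF(Z(c))\,G_{c,1}G_{c,2}G_{c,3}.
\end{equation}
Here $F$ is a coefficient of $\Psi$, and $Z(c)$ is a convex combination of values of $X$. Each $G_{c,j}$ is a bounded linear combination of increments of one component of $X$, over grid edges in the coarse cell containing $c$. The edges are horizontal for $j=1,2$ and vertical for $j=3$. The three components are distinct, because $\Psi$ is alternating.

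The boundary terms have the same form, with one row of cells and only the two horizontal factors. For columns $i,i'$, put
\[
r_1(i,i')=\eps_1^2(1+|i-i'|)^{-2\nu_1}\gtrsim\eps_1^4,\qquad\text{so that}\qquad\sum_{i,i'}r_1(i,i')^2\ls2^{-m(4\nu_1-1)}.
\]
Define $r_2$ in the same way for rows. Square a boundary term and apply \eqref{eq:wick} to the product of the summands $i$ and $i'$. Two factors from the same summand are independent. A pair matched across the summands contributes $O(r_1(i,i'))$, and an unmatched factor contributes $O(\eps_1^2)$. Every term is thus $O(r_1^j\eps_1^{4(2-j)})=O(r_1^2)$ for some $0\le j\le2$. So the boundary terms have second moment $O(2^{-m(4\nu_1-1)})$.

\medskip\noindent\emph{Step 2: field type.}
Let $\eps=2^{-k}$, and let $D(c,c')$ be the distance between the centers of two cells. In the square of \eqref{eq:bulk}, an unmatched factor contributes $O(\eps^2)$. A pair matched across two summands contributes at most a constant times
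\[
r(c,c')=\frac{\eps^4}{\eps^2+D(c,c')}\gtrsim\eps^4 .
\]
The second moment is therefore $O(\sum_{c,c'}r(c,c')^3)$. There are $O(\eps^{-q})$ cells. For $\lambda\ge1$, only $O(\lambda^{q/2})$ of them lie within $D$-distance $\lambda\eps^2$ of a given cell. Since $q/2<3$, the sum is $O(\eps^{6-q})$. This settles the field type.

\medskip\noindent\emph{Step 3: sheet type.}
Suppose first that $n=0$. Then \eqref{eq:bulk} is a sum over one row, and $G_{c,3}$ is a bounded combination of values of $X$. Its covariance with a horizontal factor is $O(\eps_1^2)$. The argument for the boundary terms gives
\begin{equation}\label{eq:row}
\E|T^{m+1,0}-T^{m,0}|^2\ls2^{-m(4\nu_1-1)}.
\end{equation}
For arbitrary $m,n$, let $Z$ now be bilinear in $(a,b)\in[0,1]^2$ and equal to $X^{m+a,n+b}$ at the four corners. Formula \eqref{eq:first} still holds. Since $Z_b=0$ for $t\in\{0,1\}$, its boundary term does not depend on $b$, and $\partial_t[\Psi(Z_a,Z_s,Z_b)]$ has integral zero. Differentiate \eqref{eq:first} in $b$ and subtract this expression. The terms containing $Z_{bt}$ cancel, so $\partial_a\partial_b\int_QZ^*\psi$ is the integral over $Q$ of
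\begin{align*}
&(\nabla_{Z_b}\Psi)(Z_a,Z_s,Z_t)-(\nabla_{Z_t}\Psi)(Z_a,Z_s,Z_b)\\
&\quad+\Psi(Z_{ab},Z_s,Z_t)+\Psi(Z_a,Z_{sb},Z_t)-\Psi(Z_{at},Z_s,Z_b)-\Psi(Z_a,Z_{st},Z_b).
\end{align*}
Call the subscripts $a,s$ \emph{horizontal legs}, and $b,t$ \emph{vertical legs}. Every monomial has two legs of each kind. The two horizontal legs sit on different components of $Z$, and so do the two vertical legs. For the second line, this holds because $\Psi$ is alternating. The first line equals
\[
\sum_{i,j,l,l'}\partial_{l'}\Psi_{ijl}\,Z_a^iZ_s^j\,(Z_t^lZ_b^{l'}-Z_b^lZ_t^{l'}),
\]
where only terms with $i\ne j$ and $l\ne l'$ survive.

Rescale the cells as before. Each factor becomes a bounded combination of variables $X^i_{e_1\times e_2}$. Here $e_1$ is a nearby grid edge if the factor has a horizontal leg, and a point otherwise; likewise for $e_2$. Square the sum over cells and apply \eqref{eq:wick}. By the product form of the covariance bound, each term is bounded by a horizontal weight times a vertical weight. A matched pair in which both factors have horizontal legs must join the two summands, and contributes $r_1$ to the horizontal weight. Every other horizontal leg contributes $\eps_1^2$. So the horizontal weight is $O(r_1^2)$, and in the same way the vertical weight is $O(r_2^2)$. Summing over pairs of columns and pairs of rows,
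\[
\E|T^{m+1,n+1}-T^{m,n+1}-T^{m+1,n}+T^{m,n}|^2\ls2^{-m(4\nu_1-1)}2^{-n(4\nu_2-1)}.
\]
Summing the $L^2$ norms over $n$ and using \eqref{eq:row}, we get $\E|T^{m+1,n}-T^{m,n}|^2\ls2^{-m(4\nu_1-1)}$ uniformly in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Equip currents with the negative Sobolev norm
\[
\|T\|^2=\sum_{i<j}\int_{\R^d}|T(e^{\mathrm i\xi\cdot x}dx_i\wedge dx_j)|^2(1+|\xi|^2)^{-11-d}\,d\xi .
\]
Proposition \ref{prop:refine} gives $\E\|T^{X^{(k+1)}}-T^{X^{(k)}}\|^2\ls2^{-2ck}$. For a piecewise smooth $Y$, let $\mathcal E(Y)$ consist of $Y\in C(Q,\R^d)$, the $p$-rough path lifts of its four sides, and $T^Y$.

We combine the last estimate with Proposition \ref{prop:FV} and Kolmogorov's criterion. It follows that $\mathcal E(X^{(k)})$ converges almost surely to a limit $\mathcal E(X)$. Moreover, the convergence in probability is uniform over all admissible surfaces with given constants. For a piecewise smooth surface the limit is the classical one, because the gradients of the interpolations converge boundedly and almost everywhere, both on $Q$ and on its sides.

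Let $X^j$ be an admissible approximation. For fixed $k$, the object $\mathcal E((X^j)^{(k)})$ is a continuous function of finitely many values of $X^j$. It therefore tends to $\mathcal E(X^{(k)})$ in probability as $j\to\infty$. By uniformity, $\mathcal E(X^j)\to\mathcal E(X)$ in probability.

Suppose that $\mathcal E(Y^j)$ converges, with $Y^j\to Y$ uniformly. The currents are then supported in a common compact set. So they converge on all smooth forms, and the limit is supported in $Y(Q)$. The boundary holonomies converge by Lyons' continuity theorem \cite{FV}; left invariance excludes explosion. By \eqref{eq:abel}, $H^\con(Y^j)$ converges for all $\con$, to a limit depending only on $\lim\mathcal E(Y^j)$. This proves (1) and (2).

After an affine change of parameters, $X|_R$ is admissible and $X^{(k)}|_R$ is an admissible approximation of it. Along a subsequence, $\mathcal E(X^{(k)}|_R)\to\mathcal E(X|_R)$ almost surely for all rational $R$. The identities in (3) hold for piecewise smooth surfaces \cite{MP,LO}, and pass to the limit.
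\end{proof}

We will also need the effect of smooth shifts. Write $\oT^X$ for the limit of the currents of the augmented surfaces $u\mapsto(u,X_u^{(k)})$.

\begin{corollary}\label{cor:shift}
Let $X$ be admissible, let $\zeta:\R^2\to\R^d$ be smooth, and put $\Phi_\zeta(u,x)=(u,x+\zeta(u))$. Almost surely, $\oT^X$ and $\oT^{X+\zeta}$ exist, and $\oT^{X+\zeta}(\psi)=\oT^X(\Phi_\zeta^*\psi)$ for all smooth $\psi$.
\end{corollary}
\begin{proof}
Take standard Gaussian variables $g_i$, independent of each other and of $X$. The surface
\[
W=(g_1s,\,g_2t,\,X,\,g_3\zeta^1,\dots,g_{d+2}\zeta^d)
\]
is admissible. We obtain two admissible approximations of $W$ by interpolating either all components or only those of $X$. One random linear map sends these to $(u,(X+\zeta)^{(k)}_u)$ and to $\Phi_\zeta(u,X^{(k)}_u)$, respectively. Another sends both to $(u,X^{(k)}_u)$. Now apply parts (1) and (2) of Theorem \ref{thm:exist} to $W$.
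\end{proof}

\section{Sharpness of the Thresholds}\label{sec:sharp}

By Lemma \ref{lem:mono}, the cubic functional $V(X)=\int_Q(X^1-X^1_0)\,dX^2\wedge dX^3$ is an entry of a matrix development. Let $\Delta^i_a$ be the difference operator which adds the function $a$ to the $i$-th component. For piecewise smooth $X$ and $a,b,c\in C_c^\infty(Q^\circ)$,
\[
\Delta^1_a\Delta^2_b\Delta^3_cV(X)=\Lambda(a,b,c):=\int_Qa\,db\wedge dc .
\]
We show that beyond the thresholds, no construction can preserve this identity.

\begin{theorem}\label{thm:nogo}
Let $d\ge3$. Let $X$ be a self-similar field with $1/h_1+1/h_2\ge6$, or a fractional Brownian sheet with $\min(h_1,h_2)\le\frac14$. Let $V_k$ be measurable functionals such that, for all $a,b,c\in C_c^\infty(Q^\circ)$,
\begin{equation}\label{eq:third}
\Delta^1_a\Delta^2_b\Delta^3_cV_k(X)\to\Lambda(a,b,c)\quad\text{in probability}.
\end{equation}
Then the sequence $V_k(X)$ is not tight.
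\end{theorem}
\begin{proof}
For fields, put $q=1/h_1+1/h_2$ and $w(\xi)=(1+|\xi_1|^{h_1}+|\xi_2|^{h_2})^{2+q}$. For sheets, put $w(\xi)=(1+|\xi_1|)^{1+2h_1}(1+|\xi_2|)^{1+2h_2}$. A component of $X$ has a spectral representation with kernel $e^{\mathrm i\xi\cdot u}-1$ or $(e^{\mathrm i\xi_1s}-1)(e^{\mathrm i\xi_2t}-1)$, respectively, and with spectral density $\gtrsim1/w$. Every $a\in C_c^\infty(Q^\circ)$ vanishes on the axes, so it is a constant times the integral of this kernel against $\hat a$. Hence $a$ lies in the Cameron--Martin space $\mathcal H$, and
\begin{equation}\label{eq:CM}
\|a\|_{\mathcal H}^2\ls\int|\hat a|^2w .
\end{equation}

Assume that $V_k(X)$ is tight. Let $a_1,\dots,a_N\in C_c^\infty(Q^\circ)$ be orthonormal in $\mathcal H$, and let $g^i_n$ be the corresponding Gaussian coordinates of $X^i$. Take independent copies $\tilde g^i_n$ and put $U^i=\sum_n(\tilde g^i_n-g^i_n)a_n$. Adding $U^i$ to $X^i$ resamples these coordinates. Thus each of the eight terms of $\Delta^1_{U^1}\Delta^2_{U^2}\Delta^3_{U^3}V_k(X)$ has, up to sign, the law of $V_k(X)$.

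Given $X$, the coefficients of the $U^i$ have a density. So \eqref{eq:third} and Fubini's theorem show that this third difference tends to $\Lambda(U^1,U^2,U^3)$ in probability. The variables $\Lambda(U^1,U^2,U^3)$ are therefore tight, uniformly over all finite orthonormal families. They are Gaussian polynomials of degree three. By hypercontractivity and the Paley--Zygmund inequality, their second moments $8\sum_{l,m,n}\Lambda(a_l,a_m,a_n)^2$ are bounded. In other words, $\Lambda$ is a Hilbert--Schmidt form for the norm of $\mathcal H$.

We now complexify. Fix a nonzero $\chi\in C_c^\infty(Q^\circ)$ with $\chi\ge0$, and put $b_m=w(m)^{-1/2}\chi e^{\mathrm im\cdot u}$ for $m\in\Z^2$. The ratio $w(\xi)/w(m)$ is bounded by a polynomial in $|\xi-m|$, and $\hat\chi$ decays rapidly. So \eqref{eq:CM} gives $\|\sum c_mb_m\|_{\mathcal H}^2\ls\sum|c_m|^2$, and it follows that $\sum_{l,m,n}|\Lambda(b_l,b_m,b_n)|^2<\infty$. When $l+m+n=0$, the terms containing $d\chi$ integrate to zero, leaving
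\[
\Lambda(b_l,b_m,b_n)=-\frac{m_1n_2-m_2n_1}{\sqrt{w(l)w(m)w(n)}}\int\chi^3 .
\]
We conclude that
\begin{equation}\label{eq:sum}
\sum_{m,n\in\Z^2}\frac{(m_1n_2-m_2n_1)^2}{w(m)w(n)w(m+n)}<\infty .
\end{equation}
For fields, take $\lambda=2^j$. Restrict the sum to $m_1,n_1\in[\lambda^{1/h_1},2\lambda^{1/h_1})$ and $m_2,-n_2\in[\lambda^{1/h_2},2\lambda^{1/h_2})$. These ranges are disjoint for different $j$. Each contributes $\gtrsim\lambda^{2q}\lambda^{2q}\lambda^{-6-3q}=\lambda^{q-6}\ge1$. For sheets with $h_1\le\frac14$, the terms $m=(j,0)$, $n=(0,1)$ contribute $\gtrsim\sum_jj^{-4h_1}=\infty$, and the case $h_2\le\frac14$ is symmetric. In all cases this contradicts \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The positive statements follow from Lemma \ref{lem:examples} and Theorem \ref{thm:exist}. For the negative ones, apply Theorem \ref{thm:nogo} to $V_k(X)=V(X^{\eps_k})-C_k(X)$. Condition \eqref{eq:third} holds whenever the third difference of $C_k$ vanishes. This includes all polynomials of degree at most two in $X$ whose coefficients are measurable functions of the boundary values.
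\end{proof}

\section{The Range of a Fractional Brownian Sheet}\label{sec:range}

In this section, $X$ is the sheet with parameter $h\in(0,1)$, and $\mu:=hd-2>0$. Put $Q_+=(0,1]^2$, and $Q_\tau=[\tau,1]^2$ for dyadic $\tau>0$. A \emph{line} means a set $\{s\}\times[0,1]$ or $[0,1]\times\{t\}$. The sheet vanishes on the two lines through the origin, which we call the \emph{axes}. We use three standard properties.

\begin{enumerate}[(G1)]
\item Almost surely, for all $h'<h$, we have $|X_u-X_v|\ls|u-v|^{h'}$, and the rectangular increment of $X$ over a rectangle $R$ is $O(\operatorname{area}(R)^{h'})$. This follows from Kolmogorov's criterion.
\item The values of $X$ at distinct points of $Q_+$ form a nondegenerate Gaussian vector. Indeed, on a grid the covariance is a tensor product of positive definite matrices.
\item \cite[Theorem 1]{WX} For $v=(s,t)$ and $v_i=(s_i,t_i)$ in $Q_\tau$,
\[
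\Var(X^1_v\mid X^1_{v_1},\dots,X^1_{v_n})\ge c_\tau\big(\min_i|s-s_i|+\min_i|t-t_i|\big)^{2h}.
\]
\end{enumerate}

\subsection{Configurations which do not Occur}
We begin with exact coincidences.

\begin{lemma}\label{lem:polar}
Almost surely, the following hold.
\begin{enumerate}
\item $X$ has no zero in $Q_+$.
\item If $u\in Q_+$ is rational and $X_v=X_u$, then $v=u$.
\item $X$ is injective on the set of points of $Q_+$ with at least one rational coordinate.
\item If $L,L'$ are lines, $L$ is not an axis, and $X(L)\subset X(L')$, then $L=L'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a nondegenerate Gaussian field with $p$ parameters and values in $\R^n$, which is locally H\"older of every order $h'<h$. If $p<nh$, it almost surely has no zero. Indeed, on a compact parameter set, the expected number of points of a $\rho$-net at which it is smaller than $\rho^{h'}$ is $O(\rho^{nh'-p})$.

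By (G2), this gives (1), (2) and (3), with $p=2$ and $n=d$. For (4), suppose that $L=\{s\}\times[0,1]\ne L'$. Choose distinct positive rationals $t_1,t_2$ with $(s,t_i)\notin L'$. Then $X_{s,t_i}=X_{v_i}$ for some $v_i\in L'\cap Q_+$, and $v_1\neq v_2$ by (3). These are $2d$ equations for four distinct points which depend on four parameters. Since $4<2dh$, almost surely there is no solution.
\end{proof}

Next we treat approximate coincidences. Fix an integer $N\ge16\max(1,1/\mu)$, and put
\[
\kappa=\frac1{4(N+1)},\qquad\eta=h-\frac{\kappa\mu}{2d}\in\Big(\frac h2,h\Big).
\]
The scale $\rho$ runs over negative powers of two, and ``eventually'' means almost surely for all sufficiently small $\rho$. By (G1), moving a point by $O(\rho)$ eventually changes the value of $X$ by at most $\rho^\eta$. We may therefore round points to the lattice $\rho\Z^2$. If the components of a Gaussian vector are independent with variance $\gtrsim r^{2h}$, then it lies in a given ball of radius $O(\rho^\eta)$ with probability $O(\rho^{\eta d}r^{-hd})$. All our counts reduce to the bound
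\begin{equation}\label{eq:count}
\sum_{z\in\rho\Z^2,\ |z|\ge r/2}\rho^{\eta d}|z|^{-hd}\ls\rho^{\eta d-2}r^{-\mu}=\rho^{-\kappa\mu/2}(\rho/r)^\mu\qquad(r\ge\rho).
\end{equation}
For $r=\rho^{1-\kappa}$, the right side is $\rho^{\kappa\mu/2}$.

The first lemma says that the preimage of a sum of two sets of size $l$ uses only $O(l)$ rows and columns.

\begin{lemma}\label{lem:sum}
There is $C_0$ such that for all $l$ and $\tau$, the following holds eventually. Let $A,B\subset\R^d$ be sets of at most $l$ points, of norm at most $1/\rho$. Then neither coordinate projection of
\[
\{v\in Q_\tau:\operatorname{dist}(X_v,A+B)\le\rho^\eta\}
\]
contains more than $C_0l$ points which are $\rho^{1-\kappa}$-separated.
\end{lemma}
\begin{proof}
Round $A$ and $B$ to $\rho\Z^d$, which leaves $O(\rho^{-4dl})$ choices. Fix one. We count the sequences of lattice points $v_1,\dots,v_n$ which are $\frac12\rho^{1-\kappa}$-separated in a given coordinate and satisfy $\operatorname{dist}(X_{v_j},A+B)\le3\rho^\eta$.

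Condition on the values at $v_1,\dots,v_{j-1}$. By (G3), the conditional variance at $v_j$ is $\gtrsim|z|^{2h}$. Here $z$ is the displacement of $v_j$ from the nearest of the points $(s_i,t_{i'})$ with $i,i'<j$. By \eqref{eq:count}, summing the resulting bound over $v_j$ gives a factor $O(\rho^{\kappa\mu/2})$. For $j=1$, the factor is $O(\rho^{\eta d-2})$, which is smaller. The expected total count is thus $O(\rho^{n\kappa\mu/2-4dl})$, with a constant depending on $n,l,\tau$. Take $C_0=\lceil8d/(\kappa\mu)\rceil$ and $n=C_0l+1$, and apply the Borel--Cantelli lemma.
\end{proof}

The second lemma says that two short pieces of lines can have the same shape only if they nearly share a coordinate.

\begin{lemma}\label{lem:match}
There is $m$ such that for every $\tau$, eventually there are no $R>0$ and $w_1,\dots,w_m,\allowbreak w_1',\dots,w_m'\in Q_\tau$ with all of the following properties.
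\begin{enumerate}[(a)]
\item The $w_i$ lie within $\rho$ of one line, and their mutual distances lie in $[\rho^{1-\kappa},R]$. The same holds for the $w_i'$, with a possibly different line.
\item Each $w_i$ differs from each $w_j'$ by at least $R$ in both coordinates.
\item The $m$ vectors $X_{w_i'}-X_{w_i}$ lie in a ball of radius $\rho^\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Move each family to lattice points on a single line. This preserves the conditions up to constant factors. There are $O(\rho^{-4})$ choices for $w_1,w_1'$ and the two lines.

For $j\ge2$, let $z_1$ be the distance from $w_j$ to $\{w_i:i<j\}$, and define $z_2$ in the same way for $w_j'$. Consider the coordinate which varies along the first line. By (a) and (b), in this coordinate $w_j$ differs by $\gtrsim z_1$ from all earlier points and from $w_j'$. By (G3), the conditional variance of a component of $X_{w_j'}-X_{w_j}$, given the values at the earlier points, is $\gtrsim z_1^{2h}$. By symmetry it is also $\gtrsim z_2^{2h}$.

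Each $z=(z_1,z_2)$ corresponds to a bounded number of pairs $(w_j,w_j')$. By (c), the vector $X_{w_j'}-X_{w_j}$ must lie within $O(\rho^\eta)$ of $X_{w_1'}-X_{w_1}$. So \eqref{eq:count} gives a factor $O(\rho^{\kappa\mu/2})$ for each $j\ge2$. The expected number of configurations is $O(\rho^{(m-1)\kappa\mu/2-4})$, which is summable for large $m$.
\end{proof}

Call $z\in\R^d$ \emph{$\rho$-ambiguous} for $X|_{Q_\tau}$ if there are $v,v'\in Q_\tau$ with $|v-v'|>\rho^{1/2}$ such that $X_v$ and $X_{v'}$ both lie within $\rho^\eta$ of $z$.

\begin{lemma}\label{lem:amb}
For every $\tau$, eventually the $\rho$-ambiguous points can be covered by at most $\rho^{-2+\mu/4}$ balls of radius $2\rho^\eta$.
\end{lemma}
\begin{proof}
Consider lattice pairs with $|v-v'|\ge\frac12\rho^{1/2}$ and $|X_v-X_{v'}|\le4\rho^\eta$. By \eqref{eq:count} with $r=\rho^{1/2}$, their expected number is $O(\rho^{-2+\mu/3})$. Apply Markov's inequality and the Borel--Cantelli lemma, and center the balls at the points $X_v$.
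\end{proof}

Finally, we fix the test configurations. With $C_0$ and $m$ as above, put
\[
l=C_0^2+1,\qquad k=(2l^3)^2m.
\]
For $b=2^{-n}$, put $a=b^N$, and let $u_{ij}=u+\frac ak(i,j)$ for $1\le i\le k$ and $1\le j\le l$. Call $u\in[\tau,1-\tau]^2$ \emph{$b$-spread} for $X$ if
\begin{equation}\label{eq:spread}
|X_{u_{ij}}-X_{u_{i'j'}}|>(ab^{3/4})^\eta\ \text{ for }(i,j)\ne(i',j'),\qquad
|X_{u+(0,jb)}-X_u|>a^{\eta/4}\ \text{ for }j=1,2 .
\end{equation}
By (G3), a given $u$ fails to be $b$-spread with probability at most a constant times
\[
\big((ab^{3/4})^\eta a^{-h}\big)^d+\big(a^{\eta/4}b^{-h}\big)^d\le b^{3hd/4-\mu/8}+b^{hd}\le2b^{3/2}.
\]
Hence, almost surely and for all small $b$,
\begin{equation}\label{eq:spreadmeasure}
\text{the points of $[\tau,1-\tau]^2$ which are not $b$-spread have area at most $b^{4/3}$.}
\end{equation}

Let $\Omega_0\subset C(Q,\R^d)$ be a Borel set of full measure, invariant under transposition, whose elements have the following properties. They vanish on the axes. They satisfy (G1), Lemmas \ref{lem:polar}--\ref{lem:amb} and \eqref{eq:spreadmeasure}, for all $\tau$. The path $s\mapsto X^1_{s,1}$ belongs to the set in Lemma \ref{lem:clock}. The arguments in the next subsection are deterministic.

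\subsection{Recovering the Lines}
\begin{proposition}\label{prop:lines}
Let $X,Y\in\Omega_0$ with $Y(Q)\subset X(Q)$. For every line $L$ there is a line $L'$ with $Y(L)\subset X(L')$.
\end{proposition}
\begin{proof}
By symmetry, we consider vertical lines. Choose any map $\phi:Q\to Q$ with $X\circ\phi=Y$. We do not assume that it is continuous or measurable. Fix $\tau$. The compact set $Y(Q_\tau)$ avoids $0$, and $X$ vanishes on the axes, so $\phi(Q_\tau)\subset Q_{\tau'}$ for some $\tau'$. Let $b$ be small, and put $Q'=[\tau,1-\tau]^2$.

Call $u\in Q'$ \emph{good} if it is $b$-spread for $Y$, and $Y_u$ is not $a$-ambiguous for $X|_{Q_{\tau'}}$. If $u$ is good, then (G1) and \eqref{eq:spread} give
\begin{equation}\label{eq:good}
|\phi(u_{ij})-\phi(u)|\le a^{1/2},\qquad|\phi(u_{ij})-\phi(u_{i'j'})|\ge ab^{3/4},\qquad|\phi(u')-\phi(u)|\ge a^{1/4},
\end{equation}
where $(i,j)\ne(i',j')$, and $u'$ is $u+(0,b)$ or $u+(0,2b)$.

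\medskip\noindent\emph{Step 1: the points which are not good have area $O(b^{4/3})$.}
Apply Lemma \ref{lem:sum} to $Y$, with $\rho=a$ and with $A$ and $B$ singletons. It shows that the $Y$-preimage in $Q_\tau$ of any ball of radius $2a^\eta$ has area $O(a^{2-2\kappa})$. By Lemma \ref{lem:amb} for $X$, the points $u$ for which $Y_u$ is $a$-ambiguous have area $O(a^{\mu/4-2\kappa})$. By the choice of $N$, this is $O(a^{\mu/8})=O(b^2)$. Now add \eqref{eq:spreadmeasure}.

\medskip\noindent\emph{Step 2: alignment.}
Let $u$ be good, let $r=a^{3/2}$, and let $I\subset\{1,\dots,k\}$ have $2l^3n$ elements. We claim that for some $j$, at least $n$ of the points $\phi(u_{ij})$ with $i\in I$ lie within $r$ of one line.

Suppose not. Call $\{\phi(u_{ij}):1\le j\le l\}$ the $i$-th \emph{group}. We can choose $l$ indices in $I$, one after another, such that points of different chosen groups differ by more than $r$ in both coordinates. Indeed, at each stage there are fewer than $l^2$ points in the groups already chosen. Each of them excludes fewer than $n$ indices for each $j$ and each coordinate.

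In one chosen group, take a maximal $r$-separated set of first coordinates and one of second coordinates, of sizes $n_1$ and $n_2$. The group is covered by $n_1n_2$ squares of side $2r$. By \eqref{eq:good}, each square contains at most one of its points. Thus $n_1n_2\ge l$, and $n_1+n_2\ge2\sqrt l$. Taking all chosen groups together, we find at least $l^{3/2}>C_0l$ points which are $r$-separated in one of the two coordinates.

On the other hand, (G1) shows that $X_{\phi(u_{ij})}=Y_{u_{ij}}$ lies within $(a^2)^\eta$ of
\[
Y_{u+(ia/k,0)}+\big(Y_{u+(0,ja/k)}-Y_u\big).
\]
As $i$ ranges over the chosen indices, these points form a sum of two sets of size at most $l$. Since $r\ge(a^2)^{1-\kappa}$, this contradicts Lemma \ref{lem:sum} for $X$ with $\rho=a^2$.

\medskip\noindent\emph{Step 3: neighbors share a coordinate.}
Let $u$ and $u'\in\{u+(0,b),u+(0,2b)\}$ be good. We claim that $\phi(u)$ and $\phi(u')$ differ by at most $a^{1/3}$ in one of the two coordinates.

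Apply Step 2 at $u$ with $n=2l^3m$. Then apply it at $u'$, to the resulting indices, with $n=m$. We obtain $j,j'$ and $m$ indices $i$ such that the points $w_i=\phi(u_{ij})$ lie within $r$ of a line, and so do the points $w_i'=\phi(u'_{ij'})$.

Put $\rho=ab$, so that $r\le\rho$ and $\rho^{1-\kappa}=ab^{3/4}$. By \eqref{eq:good}, condition (a) of Lemma \ref{lem:match} holds with $R=2a^{1/2}$. Any two of the vectors $X_{w_i'}-X_{w_i}=Y_{u'_{ij'}}-Y_{u_{ij}}$ differ by a rectangular increment of $Y$ over an area of at most $3\rho$. So (c) holds by (G1). If the claim failed, then (b) would hold as well, because $a^{1/3}-2a^{1/2}\ge R$. This contradicts Lemma \ref{lem:match}.

\medskip\noindent\emph{Step 4: chaining.}
For $u\in Q'$, let $P_b(u)=\{u+(0,jb):j\in\Z\}\cap Q'$. By Step 1, the points $u$ for which $P_b(u)$ contains a point that is not good have area $O(b^{1/3})$. This is summable over $b=2^{-n}$. So for almost every $u=(s,t)$, all points of $P_b(u)$ are good for all small $b$. Fix such a $u$.

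Let $p_0,p_1,p_2$ be the images under $\phi$ of three consecutive points of $P_b(u)$. By \eqref{eq:good} and Step 3, any two of them are at distance at least $a^{1/4}$, and agree up to $a^{1/3}$ in exactly one coordinate. This coordinate must be the same for $(p_0,p_1)$ and $(p_1,p_2)$. Otherwise, $p_0$ and $p_2$ would differ by at least $a^{1/4}-2a^{1/3}>a^{1/3}$ in both coordinates.

Thus one coordinate of $\phi$ varies by at most $a^{1/3}/b$ on all of $P_b(u)$. This bound tends to zero with $b$. The sets $P_b(u)$ increase as $b$ decreases, and the same coordinate occurs for infinitely many $b$. Therefore $\phi$ maps $\bigcup_bP_b(u)$ into a single line $L'$. Since $Y$ is continuous and $X(L')$ is closed,
\[
Y(\{s\}\times[\tau,1-\tau])\subset X(L').
\]
We have proved this for every $\tau$ and almost every $s\in[\tau,1-\tau]$. The space of lines is compact, so the proposition follows by taking limits in $s$ and $\tau$.
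\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
Let $X,Y\in\Omega_0$ have the same range. Let $L$ be a line other than an axis. Applying Proposition \ref{prop:lines} twice gives $Y(L)\subset X(L')\subset Y(L'')$. By Lemma \ref{lem:polar}(4), we have $L''=L$, so $Y(L)=X(L')$. By symmetry, the two families of compact sets $\{X(L)\}$ and $\{Y(L)\}$ coincide.

After identifying the two axes, the space of lines is an arc whose endpoints are the top and right sides of $Q$. The map $L\mapsto X(L)$ is continuous for the Hausdorff metric, and it is injective on this arc by Lemma \ref{lem:polar}. The same holds for $Y$. The common family is therefore an arc, and its endpoints are the images of the top and right sides under either surface. After replacing $Y$ by $Y^\top$ if necessary, $X$ and $Y$ map the top side onto the same set, and likewise the right side.

Along these sides, both surfaces are injective paths starting at $0$. They therefore differ by an increasing homeomorphism, which is the identity by Lemma \ref{lem:clock}. So $X=Y$ on the top and right sides.

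Let $L=\{s\}\times[0,1]$ with $s\in(0,1)$ rational, and let $Y(L)=X(L')$. This set contains $Y_{s,1}=X_{s,1}$, so $(s,1)\in L'$ by Lemma \ref{lem:polar}(2). The line $L'$ is not the top side, since $Y(L)$ is not an endpoint of the family. Hence $Y(L)=X(L)$. The same holds for $M=[0,1]\times\{t\}$ with $t\in(0,1)$ rational. Thus $Y_{s,t}$ is a nonzero point of $X(L)\cap X(M)$, and Lemma \ref{lem:polar}(3) gives $Y_{s,t}=X_{s,t}$. By continuity, $Y=X$.
\end{proof}

\begin{remark}\label{rem:range}
The statement fails for $d<2/h$. In that case $X$ has continuous local times on every closed square $U'\subset Q^\circ$ \cite{AWX}. So $X(U')$ contains some fixed open ball $O$ with positive probability. By Cameron--Martin shifts vanishing on $U'$, there is a small closed square $U\subset Q^\circ$, disjoint from $U'$, such that $X(U)\subset O\subset X(U')$ with positive probability. On this event, all small perturbations of $X$ supported in $U$ have the same range. Almost every multiple of a smooth such perturbation keeps $X$ in any given set of full measure.
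\end{remark}

\section{Reconstruction and Characteristicness}\label{sec:char}

Now let $h>\frac14$, and take $\nu_1=\nu_2$ in Definition \ref{def:adm}. It remains to show that no part of the range is lost through cancellation in the current.

\begin{proposition}\label{prop:supp}
If $d\ge3$, then almost surely $\supp T^X=X(Q)$.
\end{proposition}
\begin{proof}
Fix an open ball $O$ with rational center and radius. Let $A$ be the Borel set of surfaces $X$ for which $\oT^X$ exists and $T^X$ vanishes on $O$. It suffices to show that $X(Q)\cap O=\emptyset$ almost surely on $A$.

Let $g\in C_c^\infty(O)$, $\psi=g\,dx_1\wedge dx_2$ and $G=\partial_3g$. For $a_1,a_2,a_3\in C_c^\infty(Q^\circ)$ and $\theta\in\R^3$, put $\zeta_\theta=(\theta_1a_1,\theta_2a_2,\theta_3a_3,0,\dots,0)$. The function $J_X(\theta)=\oT^X(\Phi_{\zeta_\theta}^*\psi)$ is smooth. Its derivative $\partial_1\partial_2\partial_3J_X(0)$ is
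\[
B_X(a_1,a_2,a_3)=\oT^X\Big(a_3\big[a_1a_2\,\partial_1\partial_2G\,dx_1\wedge dx_2+a_1\partial_1G\,dx_1\wedge da_2+a_2\partial_2G\,da_1\wedge dx_2+G\,da_1\wedge da_2\big]\Big).
\]
By Corollary \ref{cor:shift} and Fubini's theorem, for almost every $(X,\theta)$ we have
\[
T^{X+\zeta_\theta}(\psi)=J_X(\theta)\qquad\text{and}\qquad B_{X+\zeta_\theta}(a_1,a_2,a_3)=\partial_1\partial_2\partial_3J_X(\theta).
\]
All derivatives of a smooth function vanish almost everywhere on its zero set. Hence $1_A(X+\zeta_\theta)B_{X+\zeta_\theta}(a_1,a_2,a_3)=0$ for almost every $(X,\theta)$. Choose one $\theta$ for which this holds almost surely. The laws of $X$ and $X+\zeta_\theta$ are equivalent by the Cameron--Martin theorem, so $B_X(a_1,a_2,a_3)=0$ almost surely on $A$.

For $\chi,\chi'\in C_c^\infty(Q^\circ)$, all terms containing $dx_1$ or $dx_2$ cancel in the combination
\[
B_X(s\chi,t\chi,\chi')-B_X(\chi,t\chi,s\chi')-B_X(s\chi,\chi,t\chi')+B_X(\chi,\chi,st\chi')=\int_Q\chi^2\chi'\,G(X_{s,t})\,ds\,dt .
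\]
Using countably many $\chi,\chi'$, we find that $G\circ X=0$ on $Q$, almost surely on $A$. Finally, choose countably many $g$ whose derivatives $\partial_3g$ have no common zero in $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
Note that $d>2/h$ implies $d\ge3$. Let $\Omega\subset\Omega_0$ be a Borel set of full measure on which Theorem \ref{thm:exist}(1) and Proposition \ref{prop:supp} hold. Suppose that $X,Y\in\Omega$ have the same signature or the same matrix developments. Lemma \ref{lem:mono} passes to the limit, and $X_0=Y_0=0$, so $T^X$ and $T^Y$ agree on polynomial forms. They have compact support, so $T^X=T^Y$. By Proposition \ref{prop:supp}, $X(Q)=Y(Q)$. By part (1), $Y=X$ or $Y=X^\top$. Transposition commutes with interpolation and reverses orientation, so $T^{X^\top}=-T^X\ne T^X$. Hence $Y=X$.
\end{proof}

\begin{corollary}\label{cor:char}
Let $h>\frac14$ and $d>2/h$. The fractional Brownian sheet is almost surely a Borel function of its surface signature. Moreover, let $P,P'$ be probability measures which are absolutely continuous with respect to its law. If
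\[
\E_{X\sim P}\big[\exp(\mathrm i\langle\ell,H^\con(X)\rangle)\big]=\E_{X\sim P'}\big[\exp(\mathrm i\langle\ell,H^\con(X)\rangle)\big]
\]
for all matrix $2$-connections $\con$ on $\R^d$ and all linear functionals $\ell$, then $P=P'$.
\end{corollary}
\begin{proof}
The countably many integrals in Lemma \ref{lem:mono} define a Borel map $\Omega\to\R^{\mathbb N}$, which we have just shown to be injective. By the Lusin--Souslin theorem, it has a Borel inverse on its image. Taking direct sums of connections \cite{LO}, the hypothesis says that the images of $P$ and $P'$ under this map have the same finite-dimensional characteristic functions. So the images agree, and $P=P'$.
\end{proof}

\appendix
\section{Covariance Estimates}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:examples}]
\emph{The models.} Consider a self-similar field with $h_1,h_2\le\frac12$, and put $\sigma(z)=\E|X^1_z|^2$. This function is smooth away from $0$. To see this, split $f$ with a smooth cutoff near the origin, and integrate by parts in the high frequency part. Let $D$ be the metric with exponents $h_1,h_2$, write $D(z)=D(z,0)$, and put $p_i=1/(2h_i)\ge1$. By homogeneity,
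\begin{equation}\label{eq:der}
|\sigma|\ls D,\qquad|\partial_i\sigma|\ls D^{1-p_i},\qquad|\partial_i\partial_j\sigma|\ls D^{1-p_i-p_j}.
\end{equation}
These imply $|\sigma(z)-\sigma(z')|\ls D(z,z')$: use the first bound when $D(z,z')\ge\frac12D(z)$, and the second otherwise. Since $2\E X^1_uX^1_v=\sigma(u)+\sigma(v)-\sigma(u-v)$, the required estimate holds when at least one face is a point.

Let $e,e'$ be edges, and put $L=\diam_D(e\cup e')$. If $D(e')\ge L/4$, then $|\E X^1_eX^1_{e'}|\ls D(e)\ls k_D(e,e')$, and similarly if $D(e)\ge L/4$. Otherwise, the two segments are at $D$-distance at least $L/2$. Integrating the Hessian of $\sigma$ along them gives
\[
|\E X^1_eX^1_{e'}|\ls\sum_{i,j}D(e)^{p_i}D(e')^{p_j}L^{1-p_i-p_j}\ls\frac{D(e)D(e')}L.
\]
For $\theta<1$ we have $k_D\ls k_D^\theta=k_{D^\theta}$. So we may take $\nu_i=\theta h_i$ with $\theta$ close to $1$. Note that $q<6$ and $\nu_i<\frac12$ force $\nu_i>\frac14$.

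If $h>\frac12$, then $\sigma(z)=|z|^{2h}$ satisfies \eqref{eq:der} on bounded sets with $h_1=h_2=\frac12$. This covers the remaining L\'evy fields. The same argument in one variable bounds the covariances of fractional Brownian motion by $Kk_\nu$ for every $\nu<\min(h,\frac12)$. Taking products covers the sheets.

\medskip\noindent\emph{Interpolation.} Round a coordinate $s$ to $2^{-m}\lfloor2^ms+\theta\rfloor$, with $\theta$ uniform on $[0,1)$. Let $\pi$ denote this random rounding, performed independently in the two coordinates. Then $X^{m,n}_u$ is the average of $X_{\pi u}$. So the covariances of $X^{(k)}$ are averages of those of $X$ over faces $\pi e,\pi'e'$, where $\pi'$ is an independent copy of $\pi$.

Rounding is monotone and unbiased. By Jensen's inequality, the average of $D(\pi e)$ is at most $D(e)$. Rounding moves points by $O(4^{-k})$ in the metric $D$, while $D(\pi e)\gtrsim4^{-k}$ unless $D(\pi e)=0$. Hence $\diam_D(\pi e\cup\pi'e')\gtrsim\diam_D(e\cup e')$ whenever $D(\pi e)\ne0$. The average of $k_D(\pi e,\pi'e')$ is therefore $O(k_D(e,e'))$. For the sheet type, apply this argument in each variable.

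\medskip\noindent\emph{Mollification.} The covariances of $X^\eps$ are averages of those of $X$ over the faces $(1-\eps)e+\eps z$ and $(1-\eps)e'+\eps z'$, where $(z,z')$ has a bounded density. For edges, $\diam_D(e\cup e')\asymp D(e)+D(e')+D(u,u')$, where $u\in e$ and $u'\in e'$. It now suffices to apply, in each coordinate of $z$ and $z'$, the bound
\[
\int_0^1\frac{dz}{A+|x\pm\eps z|^{2\nu}}\ls\frac1{A+|x|^{2\nu}}\qquad(A\ge0,\ 2\nu<1).
\]
This is clear for $|x|\ge2\eps$. For $|x|<2\eps$, the integral is $O(\min(A^{-1},\eps^{-2\nu}))$, which suffices.
\end{proof}

\end{document}
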